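# WILLIAMS SOLENOIDS AND TILING SPACES AS MINIMAL SETS OF SMOOTH FOLIATIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that every Williams solenoid, of any dimension, is homeomorphic to a minimal set of a $C^\infty$ foliation of a closed manifold. This solves the embedding problem of Clark and Hurder for these spaces. More generally, the unstable lamination of any hyperbolic attractor embeds in such a foliation. We also show that the translation action on the hull of an aperiodic, polynomially repetitive tiling of finite local complexity is conjugate to a minimal subsystem of a $C^\infty$ action on a closed manifold. Both results follow from a smooth realization theorem for continuous actions of $\mathbb R^D$ that satisfy three polynomial estimates.

## 1. INTRODUCTION

This paper concerns the spaces that can occur as minimal sets of smooth foliations. A *matchbox manifold* is a continuum that is locally the product of a disc and a totally disconnected set. Its path components are called *leaves*, and it is *minimal* if every leaf is dense. Two of the best known sources of examples are the expanding attractors of Williams [13] and the hulls of aperiodic tilings. The two classes overlap in the substitution tiling spaces [1].

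Williams realized his solenoids as attractors of diffeomorphisms, with the unstable manifolds as leaves. This gives a lamination of the attractor only. If the leaves have dimension at least two, filling in the complement is an integrability problem, and it is not clear that this can be done even near the attractor. Clark and Hurder posed the following question [4, Problem 1.1].

**QUESTION 1.1.** *Which minimal matchbox manifolds embed as foliated subsets of $C^r$ foliations of compact manifolds?*

They answered it for classes of inverse limits of coverings of tori, and singled out Williams solenoids as an unresolved case. For tiling spaces, they noted that codimension one canonical cut and project tilings embed in $C^1$ foliations of Denjoy type. Hurder [7] later constructed minimal matchbox manifolds that are not minimal sets of any $C^1$ foliation, so some hypothesis is necessary.

By a *hyperbolic attractor* we mean a compact invariant hyperbolic set of a $C^1$ diffeomorphism that contains the unstable manifolds of all its points. We assume that these have a constant dimension $d\ge1$. Following [13], we regard a *Williams solenoid* as a connected transitive hyperbolic attractor of topological dimension $d$. Its unstable manifolds are dense in it. Our main result is proved in Section 7.

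**THEOREM 1.2.** *For every hyperbolic attractor $\Lambda$ there are a $C^\infty$ foliation of a closed manifold and a topological embedding of $\Lambda$ in that manifold which maps each unstable manifold onto a leaf. In particular, every Williams solenoid is homeomorphic to a minimal set of a $C^\infty$ foliation of a closed manifold.*

As Question 1.1 allows, the manifold is constructed along with the foliation. It is not the manifold in which $\Lambda$ was given, and its dimension is large.

For tilings we can keep the parametrization of the leaves as well. A tiling is *polynomially repetitive* if there is $s$ such that, for all $r\geq 2$, each ball of radius $r^s$ contains a translate of each patch of radius $r$. Repetitive self-similar tilings of finite local complexity, such as the Penrose and chair tilings, even satisfy a linear bound [11]. The following is proved in Section 6.

**THEOREM 1.3.** *Let $Y$ be the hull of an aperiodic, polynomially repetitive tiling of $\mathbb R^d$ with finite local complexity. Then:*

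(1) *the translation action on $Y$ is topologically conjugate to the restriction of a $C^\infty$ action of $\mathbb R^d$ on a product of $2$-spheres to a minimal set;*

(2) *$Y$ is homeomorphic to a minimal set of a $C^\infty$ foliation of a closed manifold.*

Both theorems rest on the next one, proved in Sections 3–5. The hypothesis and the compact sets $K_L$ exhausting $Y$ are defined in Subsection 2.2.

**THEOREM 1.4.** *Let $T$ be an action of $\mathbb R^D$ of polynomial type on a metric space $Y$. There are a $C^\infty$ action $A$ of $\mathbb R^D$ on a finite product $M$ of $2$-spheres and an injective map $\Phi\colon Y\to M$, continuous on every $K_L$, such that $\Phi\circ T^t=A^t\circ\Phi$ for all $t$.*

The proof uses approximation by conjugation, the method of Anosov and Katok [2]. Each approximating action is conjugate to an action by rotations, so its generators commute exactly. Some coordinates serve as clocks that cut the orbits into large boxes, and others record the orbit on the current box. A record has to be rewritten between one box and the next, by a function with very large derivatives. We make this harmless by slowly contracting the record, rewriting it while it is extremely small, and then expanding it again.

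## 2. PRELIMINARIES

We refer to [9] for the standard facts on hyperbolic sets.

2.1. **Notation.** Put $e(x)=\exp(2\pi ix)$. We use the maximum norm on $\mathbb R^D$ and the Hermitian norm on complex vector spaces. The letter $C$ denotes constants, possibly different at each occurrence, that do not depend on the large parameters $L$ and $n$. Constants $C_k$ may also depend on $k$. The $C^k$ norm $\|\cdot\|_k$ on a closed manifold is computed in a fixed finite atlas. An estimate such as $\|g_n\|_k\le R_n^{o(1)}$ is meant for each fixed $k$ as $n\to\infty$.

2.2. **Actions of polynomial type.** Let $T$ be a continuous action of $\mathbb R^D$ on a metric space $Y$, and let $K\subset Y$ be a compact set meeting every orbit. Put $K_L=\{T^ty: y\in K,\ |t|\le L\}$. When $Y$ is compact we take $K=Y$.

**DEFINITION 2.1.** *The action is of* polynomial type *if there is $s\ge1$ such that, for all large $L$:*

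(P1) *$K_L$ has a $1/L$-dense subset with at most $L^s$ points;*

(P2) *$\operatorname{dist}(T^ty,T^{t'}y')\le(1+|t|)^s\operatorname{dist}(y,y')+|t-t'|$ for all $y,y',t,t'$;*

(P3) *$\operatorname{dist}(y,T^ty)\ge L^{-s}$ whenever $y\in K_L$ and $1/L\le|t|\le L$.*

Such an action is free. Applying (P1) to a power of $L$ shows that, for each fixed $b$, the set $K_L$ has an $L^{-b}$-dense subset with at most $L^C$ points. All finite dense subsets below are chosen with such a bound.

2.3. **Closing up a foliation.** We use Thurston's h-principle [12] in the relative form stated in [10, Theorem 1.2].

**THEOREM 2.2.** *Let $\mathcal H$ be a $C^\infty$ Haefliger structure of codimension $q\ge2$, with normal bundle $\nu$, on a compact manifold. Suppose that there is a $\nu$-valued $1$-form of constant rank $q$ which equals the differential of $\mathcal H$ near the boundary. Then the manifold has a $C^\infty$ foliation of codimension $q$ that agrees near the boundary with the foliation defined by $\mathcal H$.*

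**LEMMA 2.3.** *Let $\mathcal F$ be a $C^\infty$ foliation of a manifold $W$ without boundary, and let $X\subset W$ be a compact union of leaves. Then $X$ embeds, leaf onto leaf, in a $C^\infty$ foliation of a closed manifold.*

*Proof.* Choose a smooth $h\colon W\to\mathbb R$ such that $h=1$ near $X$, the set $\{h\ge0\}$ is compact, and $0$ is a regular value. Then $W_1=\{(w,u):u^2=h(w)\}$ is a compact hypersurface without boundary in $W\times\mathbb R$. Let $\pi\colon W_1\times\mathbb T^2\to W\times\mathbb T^2$ be the projection. Foliate $W\times\mathbb T^2$ by the products of leaves of $\mathcal F$ with points, and let $\mathcal H$ be the Haefliger structure pulled back by $\pi$. Its codimension is at least two.

Choose a vector field along $W_1$, transverse to $W_1$ and equal to $\partial_u$ near $X\times\{1\}$. It identifies $TW_1\oplus\mathbb R$ with the pullback of $TW\oplus\mathbb R$. Regard both summands $\mathbb R$ as the tangent line of the first circle of $\mathbb T^2$. We obtain an isomorphism
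$$T(W_1\times\mathbb T^2)\to\pi^*T(W\times\mathbb T^2)$$
that equals $d\pi$ on a neighborhood $\mathcal U$ of $X\times\{1\}\times\mathbb T^2$. Its composition with the projection to the normal bundle has maximal rank and equals the differential of $\mathcal H$ on $\mathcal U$.

Remove the interior of a compact smooth neighborhood of $X\times\{1\}\times\mathbb T^2$ contained in $\mathcal U$, and apply Theorem 2.2 to what remains. The resulting foliation of $W_1\times\mathbb T^2$ contains $X\times\{1\}\times\{0\}$ with its original leaves. □

## 3. APPROXIMATE EIGENFUNCTIONS AND CODES

Throughout Sections 3–5, $T$ is an action of polynomial type. We need two kinds of maps from $K_L$ to a vector space whose dimension does not depend on $L$. Both are obtained by random projection, in the manner of Johnson and Lindenstrauss [8].

**LEMMA 3.1.** *Let $2m>b$ and let $L$ be large. For any set of at most $L^b$ vectors in a finite dimensional Hermitian space, there is a complex linear map $P$ to $\mathbb C^m$ with $L^{-1}|v|\le|Pv|\le L|v|$ for all $v$ in the set.*

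*Proof.* Let the entries of $P$ be independent standard complex Gaussians. For a given $v\ne0$, the lower bound fails with probability at most $L^{-2m}$, and the upper bound with probability at most $2^m\exp(-L^2/2)$. The sum of these probabilities over the set is less than $1$. □

For free flows on finite dimensional spaces, a counterpart of the next lemma without Lipschitz bounds follows from the finiteness of Rokhlin dimension [5].

**LEMMA 3.2.** *There are $m$ and $C$ such that, for all large $L$ and all $\xi\in\mathbb R^D$ with $|\xi|\le2$, there is an $L^C$-Lipschitz map $g$ from $K_L$ to the unit sphere of $\mathbb C^m$ satisfying*
$$|g(T^ty)-e(\xi\cdot t)g(y)|\le1/L\qquad\text{whenever } y,T^ty\in K_L,\ |t|\le L.$$

*Proof.* Put
$$Q=L^{10},\qquad\delta=\tfrac16(3Q)^{-s},\qquad\delta'=\delta Q^{-1}(2Q)^{-s},\qquad\delta''=\tfrac15\delta'(2L)^{-s}.$$
Let $\{y_a\}_{a\in\mathcal A}$ be $\delta$-dense in $K_L$, and define
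$$u_a(y)=\min\{1,(2-\operatorname{dist}(y,y_a)/\delta)_+\},\qquad h_a(y)=\max_{|v|\le Q}(1-|v|/Q)\,u_a(T^vy).$$
Let $t_a(y)$ be any point where the maximum is attained. Define $Z(y)\in\mathbb C^{\mathcal A}$ by
$$Z_a(y)=h_a(y)^{L^5}e(-\xi\cdot t_a(y)).$$
For $y\in K_L$ some $h_a(y)$ equals $1$, so $|Z(y)|\ge1$. We claim that
$$|Z(y')-e(\xi\cdot t)Z(y)|\le CL^{-4}|Z(y)|\tag{3.1}$$
if $y,y'\in K_L$, $|t|\le L$ and $\operatorname{dist}(y',T^ty)\le\delta'$.

By (P2), $\operatorname{dist}(T^vy',T^{v+t}y)\le\delta/Q$ for $|v|\le Q+L$. Hence $|h_a(y')-h_a(y)|\le(L+1)/Q$. If $h_a(y)\le1/2$, both $Z_a(y)$ and $Z_a(y')$ have modulus at most $(2/3)^{L^5}$. Since $|\mathcal A|\le L^C$, these coordinates together are negligible.

If $h_a(y)>1/2$, then $|Z_a(y')|/|Z_a(y)|=1+O(L^{-4})$. Moreover, $T^{t_a(y)}y$ and $T^{t_a(y')+t}y$ lie within $2\delta$ and $3\delta$ of $y_a$, respectively. Applying (P3) with parameter $3Q$ gives $|t_a(y')+t-t_a(y)|<1/Q$. This proves (3.1).

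Now choose $\delta''$-dense subsets $\mathcal B\subset K_L$ and $\mathcal D\subset\{|t|\le L\}$. Apply Lemma 3.1 to the vectors $Z(p)$ and $Z(p')-e(\xi\cdot t)Z(p)$, where $p,p'\in\mathcal B$ and $t\in\mathcal D$. Their number is bounded by a fixed power of $L$, so $m$ is independent of $L$. Put $g_0(p)=PZ(p)/|PZ(p)|$. For these $p,p',t$, (3.1) gives
$$|g_0(p')-e(\xi\cdot t)g_0(p)|\le CL^{-2}\qquad\text{if }\operatorname{dist}(p',T^tp)\le\delta'.\tag{3.2}$$

Let $g_1(y)$ be the average of the vectors $g_0(p)$ with weights $(2\delta''-\operatorname{dist}(y,p))_+$. It is $L^C$-Lipschitz on $K_L$. Suppose that $p$ has positive weight at $y$, that $p'$ has positive weight at $T^ty$, and that $t'\in\mathcal D$ is within $\delta''$ of $t$. Then $\operatorname{dist}(p',T^{t'}p)\le\delta'$ by (P2). Thus (3.2) gives $|g_0(p')-e(\xi\cdot t)g_0(p)|\le CL^{-2}$, and so $|g_1(T^ty)-e(\xi\cdot t)g_1(y)|\le CL^{-2}$. The case $t=0$ also shows that $|g_1|\ge1-CL^{-2}$. Take $g=g_1/|g_1|$. □

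The second lemma is a single scale version of the Hölder embedding theorem for sets of finite box dimension (compare [6]).

**LEMMA 3.3.** *There are $m$ and $C$ such that, for all large $L$, there is a $1$-Lipschitz map $\omega$ from $K_L$ to the closed unit ball of $\mathbb C^m$ for which $|\omega(y)-\omega(y')|\le L^{-C}$ implies $\operatorname{dist}(y,y')\le1/L$.*

*Proof.* Let $y_1,\dots,y_N$ be $1/(4L)$-dense in $K_L$, and put $Z(y)=(\min\{1,\operatorname{dist}(y,y_a)\})_a$. This map is $N$-Lipschitz and bounded by $N$. Let $\mathcal B$ be $(10L^3N^2)^{-1}$-dense in $K_L$. Apply Lemma 3.1 to the basis vectors and to the differences $Z(p)-Z(p')$, $p,p'\in\mathcal B$. Then $\|P\|\le LN$.

If $\operatorname{dist}(y,y')\ge1/L$, then $|Z(y)-Z(y')|\ge1/(2L)$. The nearest points $p,p'\in\mathcal B$ satisfy $|Z(p)-Z(p')|\ge1/(4L)$, so
$$|PZ(y)-PZ(y')|\ge\frac1{4L^2}-\frac1{5L^2}.$$
Take $\omega=PZ/(LN^2)$. □

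We fix one $m$ for which both lemmas hold.

## 4. LINEAR MODELS

4.1. **Scales and frequencies.** Put
$$R_0=10^8,\qquad R_{n+1}=\lceil\exp(R_n^{1/4})\rceil,\qquad r_{n+1}=\exp(-R_{n-1}).$$
For every fixed $b$ and all large $n$,
$$\exp(-\sqrt{R_n})\le R_{n+1}^{-b},\qquad R_{n+1}^{-1/b}\le r_{n+1}\le R_n^{-b}.\tag{4.1}$$
In particular $R_n=R_{n+1}^{o(1)}$. From now on all assertions concern sufficiently large $n$.

Let $\alpha_0=\alpha_1=\alpha_2=1$. For $n\ge3$ write $\alpha_{n-3}=p_n/q_n$ in lowest terms, and set
$$\alpha_n=\alpha_{n-3}+\frac1{q_nR_n}.$$
Then $1\le\alpha_n\le2$ and $q_n\le R_0\cdots R_{n-3}\le R_{n-2}$.

4.2. **Clocks.** Let $\mathbf Z=(\mathbb C^m\oplus\mathbb C^m)^D$, with points $z=(z^{i,0},z^{i,1})_{i=1}^D$. Let $\mathbb S\subset\mathbf Z$ be the set where all $2D$ blocks have norm one. For $\alpha\in\mathbb R$, let $\Omega_\alpha^t$ multiply $z^{i,0}$ by $e(t_i)$ and $z^{i,1}$ by $e(\alpha t_i)$.

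A *color* is a tuple $c=(j_i,k_i,l_i)_{i=1}^D$ with $j_i,k_i\in\{1,\dots,m\}$ and $l_i\in\{0,\frac12\}$. It *selects* the coordinates $z^{i,0}_{j_i}$ and $z^{i,1}_{k_i}$. Where these are nonzero, the *phases* of level $n$ are
$$\theta_{c,i}(z)=\frac{q_n\arg z^{i,1}_{k_i}-p_n\arg z^{i,0}_{j_i}}{2\pi}-l_i\in\mathbb R/\mathbb Z.$$
The map $\Omega^t_{\alpha_n}$ preserves moduli and adds $t_i/R_n$ to $\theta_{c,i}$.

For $h=0,\dots,6$, let $O_c^h$ be the set where the selected coordinates have moduli in $[2^{-h}m^{-1/2},2^h]$ and all phases are within $\frac14+\frac h{30}$ of $0$. The sets $O^0_c$ cover $\mathbb S$. On $O_c^6$ define
$$\tau_c(z)=R_n(\theta_{c,1}(z),\dots,\theta_{c,D}(z)),$$
using representatives in $(-\frac12,\frac12)$. The level $n$ is suppressed in this notation.

**LEMMA 4.1.** *Let $z\in O_c^h$ with $h\le5$, and let $|t|\le R_n/40$. Suppose that the selected coordinates of $\tilde z$ and $\Omega_{\alpha_n}^tz$ differ by at most $\varepsilon\le2/R_n$. Then $\tilde z\in O_c^{h+1}$ and $|\tau_c(\tilde z)-\tau_c(z)-t|\le R_n^2\varepsilon$.*

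*Proof.* The moduli change by at most $\varepsilon$. The $i$-th phase changes by $t_i/R_n+O(q_n\varepsilon)$, and $q_n=o(R_n)$. □

Let $\chi_c^h$ be a smooth function with values in $[0,1]$, equal to $1$ on $O_c^h$ and supported in $O_c^{h+1}$. We take it to be a product of fixed functions of the selected moduli and of the phases. Order the colors, and put
$$\rho_c=\chi_c^0\prod_{\tilde c<c}(1-\chi^0_{\tilde c}),\qquad\lambda_c=\exp\big(-\sqrt{R_n}\,(1-\chi_c^2)\big),\qquad\psi_c=\chi_c^4.$$
These functions have the following properties:

- $\sum_c\rho_c=1$ on $\mathbb S$, and $\rho_c=0$ outside $O_c^1$;
- $\lambda_c=1$ on $O_c^2$, and $\lambda_c=\exp(-\sqrt{R_n})$ outside $O_c^3$;
- $\psi_c=1$ on $O_c^4$, and $\psi_c=0$ outside $O_c^5$.

If $g$ is one of the functions $\chi_c^h,\rho_c$, and $X$ is one of the $D$ generating vector fields of $\Omega_{\alpha_n}$, then
$$\|g\|_k\le R_n^{o(1)},\qquad\|Xg\|_k\le R_n^{-1+o(1)}.\tag{4.2}$$

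4.3. **The manifold.** Let
$$V=\mathbf Z\oplus\bigoplus_c(\mathbf Z\oplus\mathbb C^m).$$
A point of $V$ consists of a *clock* $z$ and, for each color, a *record* $b_c=(\zeta_c,w_c)$. Take three copies $V_j$ of $V$, indexed modulo $3$. Let $M$ be obtained from $V_0\oplus V_1\oplus V_2$ by completing each complex coordinate line to a Riemann sphere.

Complex affine maps and complex affine vector fields of a line extend smoothly to its sphere. The functions of Subsection 4.2 are constant when a selected coordinate is near $0$ or $\infty$. They therefore extend smoothly to $M$, and (4.2) holds there.

Define an action $U_n$ on $M$ by rotations, as follows. For $j\in\{n,n-1,n-2\}$, it acts by $\Omega_{\alpha_j}$ on the clock of $V_j$ and on all the $\zeta_c$ of $V_{j+1}$. It fixes all the $w_c$. The actions $U_n$ and $U_{n+1}$ agree on $V_n$. Their generators differ by $O(1/R_{n+1})$ in each $C^k$ norm.

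Let $E_n$ multiply each record $b_c$ of $V_n$ by $\lambda_c(z)$, where $z$ is the clock of $V_n$ and $\lambda_c$ is of level $n$. It leaves all other coordinates unchanged. The model action of level $n$ is
$$B_n^t=E_nU_n^tE_n^{-1}.$$

4.4. **Approximate embeddings.** Apply Lemma 3.2 with $L=2R_{n+1}$ to each of the $2D$ frequency vectors of $\Omega_{\alpha_n}$. This gives an $R_{n+1}^C$-Lipschitz map $z_n\colon K_{2R_{n+1}}\to\mathbb S$ with
$$|z_n(T^ty)-\Omega^t_{\alpha_n}z_n(y)|\le C/R_{n+1}\tag{4.3}$$
whenever both terms are defined and $|t|\le R_{n+1}$.

Let $\omega_n$ be given by Lemma 3.3 with $L=R_n^{s+2}$. By (P2) there is $C_0$ such that, for $p,\tilde p\in K_{2R_n}$ and $|t|,|\tilde t|\le R_n$,
$$|t-\tilde t|+|\omega_n(p)-\omega_n(\tilde p)|\le R_n^{-C_0}\quad\Longrightarrow\quad\operatorname{dist}(T^tp,T^{\tilde t}\tilde p)\le1/R_n.\tag{4.4}$$

The map $a_n=(z_{n-1},\omega_n)\colon K_{2R_n}\to\mathbf Z\oplus\mathbb C^m$ is $R_n^C$-Lipschitz. Define $\varphi_n\colon K_{R_n}\to V_n\subset M$ by
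$$z=z_n(y),\qquad b_c=\psi_c(z)\,U_n^{\tau_c(z)}a_n\big(T^{-\tau_c(z)}y\big).\tag{4.5}$$
Here $U_n$ acts as it does on records of $V_n$. A product with a cutoff function is always taken to be zero outside the support of the cutoff. The maps $\varphi_n$ are continuous and uniformly bounded.

We write $u\approx v$ when $|u-v|\le R_n^C/R_{n+1}$. On bounded sets $E_n$ is $R_n^C$-Lipschitz, so it preserves this relation.

**LEMMA 4.2.** *If $y,T^ty\in K_{R_n}$ and $|t|\le1$, then $E_n\varphi_n(T^ty)\approx B_n^tE_n\varphi_n(y)$.*

*Proof.* The right side is $E_nU_n^t\varphi_n(y)$. Put $z=z_n(y)$ and $\tilde z=z_n(T^ty)$. The clocks of the two sides are $\tilde z$ and $\Omega_{\alpha_n}^tz$, and these are close by (4.3).

Fix $c$. If neither clock lies in $O_c^3$, both records of color $c$ are $O(\exp(-\sqrt{R_n}))$, which suffices by (4.1). Otherwise Lemma 4.1 shows that $z,\tilde z\in O_c^4$ and $\tau_c(\tilde z)\approx\tau_c(z)+t$. So $\psi_c=1$ at both points. By (P2), the points $T^{t-\tau_c(\tilde z)}y$ and $T^{-\tau_c(z)}y$ are within $R_n^C/R_{n+1}$ of each other. The claim follows from (4.5) and the Lipschitz bounds for $a_n$ and $E_n$. □

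## 5. SMOOTH REALIZATION

We now construct a change of coordinates after which the model of level $n+1$ approximates the model of level $n$.

5.1. **Linking two levels.** Call $(t,p)$ *admissible* if $|t|\le R_{n+1}$, $p\in K_{2R_{n+1}}$ and $T^tp\in K_{2R_n}$.

**LEMMA 5.1.** *There is a smooth compactly supported map $\Theta\colon\mathbb R^D\times\mathbb C^m\to\mathbf Z\oplus\mathbb C^m$, vanishing for $|w|\ge2$, with $\|\Theta\|_k\le R_{n+1}^{C_k}$ and*
$$\Theta(t,\omega_{n+1}(p))\approx a_n(T^tp)\qquad\text{for all admissible }(t,p).$$

*Proof.* Take a smooth partition of unity associated with a regular grid, whose supports have diameter comparable to, and less than, $R_{n+1}^{-C_0}$. If a support contains a point $(t,\omega_{n+1}(p))$ with $(t,p)$ admissible, choose one such pair and use $a_n(T^tp)$ as the coefficient. Otherwise use $0$. Let $\Theta$ be the resulting sum. The estimate follows from (4.4) at level $n+1$ and the Lipschitz bound for $a_n$. □

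In this subsection and the next, unprimed coordinates and functions belong to $V_n$ and level $n$. Primed ones belong to $V_{n+1}$ and level $n+1$. Write $U=U_{n+1}$.

Fix a smooth compactly supported radial function $\kappa$ on $\mathbf Z$ with $\kappa=1$ on $\mathbb S$, and put $\bar\zeta_{c'}=\kappa(\zeta'_{c'})\zeta'_{c'}$. This is a smooth $\mathbf Z$-valued function on $M$. Under $U$ it transforms by $\Omega_{\alpha_n}$, just as $z$ does. Fix also a smooth function $\chi$ on $\mathbf Z$, supported in the unit ball and equal to $1$ near $0$. For $x\in M$ define
$$J(x)=\sum_{c'}\rho'_{c'}(z')\,\bar\zeta_{c'},$$
$$\Gamma_{c'}(x)=\rho'_{c'}(z')\;\chi\big(R_n(z+J(x)-\bar\zeta_{c'})\big)\;\Theta\big(\tau'_{c'}(z'),w'_{c'}\big),$$
$$F_c(x)=\sum_{c'}\psi_c(\bar\zeta_{c'})\;U^{\tau_{cc'}}\Gamma_{c'}(U^{-\tau_{cc'}}x),\qquad\text{where }\tau_{cc'}=\tau_c(\bar\zeta_{c'}).$$
The values of $\Gamma_{c'}$ and $F_c$ are regarded as records of $V_n$. All these functions are smooth on $M$, with $C^k$ norms at most $R_{n+1}^{C_k}$.

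Let $H_n$ be the map
$$z\mapsto z+J(x),\qquad b_c\mapsto b_c+F_c(x),$$
which leaves the other coordinates unchanged. The function $J$ depends only on the coordinates of $V_{n+1}$, and $F_c$ only on these and $z$. Hence $H_n$ is a diffeomorphism of $M$, and
$$\|H_n^{\pm1}\|_k\le R_{n+1}^{C_k}.\tag{5.1}$$

Call $c'$ *active* at $x$ if $z'\in (O')^2_{c'}$. If $c'$ is not active, Lemma 4.1 gives $\rho'_{c'}(U^{-\tau}z')=0$ for all $|\tau|\le R_n$. Thus $J$ and $F_c$ involve only the records of active colors, and $E_{n+1}$ does not change those records. It follows that
$$H_nE_{n+1}=E_{n+1}H_n.\tag{5.2}$$

**LEMMA 5.2.** *For $y\in K_{R_n}$, the $V_n$-component $v$ of $H_n\varphi_{n+1}(y)$ satisfies $v\approx\varphi_n(y)$.*

*Proof.* Let $x=\varphi_{n+1}(y)$. Its $V_n$-component is zero, so $v=(J(x),(F_c(x))_c)$. For an active color $c'$, put $\tau'=\tau'_{c'}(z')$ and $p=T^{-\tau'}y$. By (4.5) and (4.3),
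$$\bar\zeta_{c'}=\Omega_{\alpha_n}^{\tau'}z_n(p)\approx z_n(y),\qquad w'_{c'}=\omega_{n+1}(p).$$
The functions $\rho'_{c'}$ sum to one on the invariant set $\mathbb S$. Therefore
$$J(U^{-\tau}x)\approx\Omega_{\alpha_n}^{-\tau}z_n(y)\qquad\text{for }|\tau|\le R_n.$$
For $\tau=0$ this is the assertion about the clock. It also shows that the factor $\chi$ in $\Gamma_{c'}(U^{-\tau}x)$ equals $1$ for active $c'$.

Fix $c$. If neither $z_n(y)$ nor any active $\bar\zeta_{c'}$ lies in $O_c^5$, both records of color $c$ vanish. Otherwise all these points lie in $O_c^6$, and $\tau_{cc'}\approx\tau_0:=\tau_c(z_n(y))$ for active $c'$. The pair $(\tau'-\tau_{cc'},p)$ is admissible. Lemma 5.1 gives
$$\Gamma_{c'}(U^{-\tau_{cc'}}x)=\rho'_{c'}(U^{-\tau_{cc'}}z')\,\Theta(\tau'-\tau_{cc'},\omega_{n+1}(p))\approx\rho'_{c'}(U^{-\tau_0}z')\,a_n(T^{-\tau_0}y).$$
Summing over the active colors, we get $F_c(x)\approx\psi_c(z_n(y))U^{\tau_0}a_n(T^{-\tau_0}y)$. This is the record of $\varphi_n(y)$. □

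5.2. **The main estimate.** Put
$$\widetilde B_n^t=(E_nH_n)B_{n+1}^t(E_nH_n)^{-1}.$$

**PROPOSITION 5.3.** *Corresponding generators of $\widetilde B_n$ and $B_n$ differ by at most $R_{n+1}^{-1/2+o(1)}$ in every $C^k$ norm.*

*Proof.* Fix a coordinate direction $v$ of $\mathbb R^D$, and let $X$ and $X_0$ be the corresponding generators of $U=U_{n+1}$ and $U_n$. For a function $G$ with values in the clock space or a record space of $V_n$, put
$$\nabla G(x)=\frac d{du}\Big|_{u=0}U^{-uv}G(U^{uv}x).$$
When $x$ is replaced by $U^tx$ with $t$ small, $\tau_{cc'}$ increases by $t$. So $U^{-\tau_{cc'}}x$ does not change, and
$$\nabla J=\sum_{c'}(X\rho'_{c'})\,\bar\zeta_{c'},\qquad\nabla F_c=\sum_{c'}X\big(\psi_c(\bar\zeta_{c'})\big)\,U^{\tau_{cc'}}\Gamma_{c'}(U^{-\tau_{cc'}}x).$$
These functions also involve only active records of $V_{n+1}$, and no records of $V_n$. By (4.2),
$$\|\nabla J\|_k\le R_{n+1}^{-1+o(1)}.\tag{5.3}$$

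We claim that records are rewritten only where they are fully contracted:
$$\nabla F_c(x)\ne0\quad\Longrightarrow\quad\lambda_c(z+J(x))=\exp(-\sqrt{R_n}).\tag{5.4}$$
Suppose that the term of $\nabla F_c(x)$ with index $c'$ is nonzero. Then $\bar\zeta_{c'}\notin O_c^4$, and $|z+J-\bar\zeta_{c'}|\le1/R_n$ at the point $U^{-\tau_{cc'}}x$. Since $|\tau_{cc'}|\le R_n$ and (5.3) holds in each direction, the same quantity is at most $2/R_n$ at $x$. By Lemma 4.1, $z+J(x)\notin O_c^3$. This proves (5.4).

By (5.2), $\widetilde B_n$ is the conjugate of $U$ by $E_nE_{n+1}H_n$. We have
$$(H_n)_*X=X+\nabla J\,\partial_z+\sum_c(\nabla F_c\circ H_n^{-1})\,\partial_{b_c}.$$
The generator of $B_n$ is $X_0+\sum_c(X\log\lambda_c)\,b_c\partial_{b_c}$, because $X=X_0$ on $V_n$. Push $(H_n)_*X$ forward by $E_nE_{n+1}$ and subtract this generator. Using (5.4), the difference is
$$\begin{aligned}(X-X_0)&+\nabla J\,\partial_z+\sum_c d(\log\lambda_c)(\nabla J)\,b_c\partial_{b_c}\\&+\exp(-\sqrt{R_n})\sum_c(\nabla F_c\circ H_n^{-1})\,\partial_{b_c}+\sum_{c'}(X\log\lambda'_{c'})\,b'_{c'}\partial_{b'_{c'}}.\end{aligned}$$
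The affine vector fields appearing here are fixed smooth fields on $M$, so it is enough to estimate their coefficients.

The first term is $O(1/R_{n+1})$. The second and third are at most $R_{n+1}^{-1+o(1)}$, by (5.3) and $R_n=R_{n+1}^{o(1)}$. The fourth is at most $\exp(-\sqrt{R_n})R_{n+1}^{C_k}\le1/R_{n+1}$, by (5.1) and (4.1). The last is at most $\sqrt{R_{n+1}}\,R_{n+1}^{-1+o(1)}$, by (4.2). □

5.3. **Passing to the limit.**

*Proof of Theorem 1.4.* Let $\Delta_{n+1}$ multiply the coordinates of $V_{n+1}$ by $r_{n+1}$. It commutes with $B_n$. Starting with $G_{n_0}=\mathrm{id}$ for a large $n_0$, define
$$G_{n+1}=G_n\Delta_{n+1}E_nH_n,\qquad A_n^t=G_nB_n^tG_n^{-1},\qquad\Phi_n=G_nE_n\varphi_n.$$
The map $\Delta_{n+1}E_nH_n$ and its inverse have $C^k$ norms at most $\exp(C_k\sqrt{R_n})$. By the chain rule, $x_n=\log(2+\|G_n\|_k+\|G_n^{-1}\|_k)$ satisfies $x_{n+1}\le kx_n+C_k\sqrt{R_n}$ for $k\geq1$. Since $R_{n+1}/R_n\to\infty$, this gives
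$$\|G_n^{\pm1}\|_k\le\exp(C_k\sqrt{R_{n-1}})=r_{n+1}^{-o(1)}.\tag{5.5}$$
By (4.1), it follows that $\|(G_n\Delta_{n+1})^{\pm1}\|_k\le R_{n+1}^{o(1)}$.

*Convergence of the actions.* The actions $A_n$ and $A_{n+1}$ are the conjugates of $B_n$ and $\widetilde B_n$ by the same map $G_n\Delta_{n+1}$. By Proposition 5.3 their generators differ by at most $R_{n+1}^{-1/2+o(1)}$ in every $C^k$ norm. So the generators converge in $C^\infty$ to commuting vector fields. These generate a $C^\infty$ action $A$, and $A_n^t\to A^t$ uniformly for each $t$.

*Convergence of the maps.* By (5.2), and since $E_n$ commutes with $E_{n+1}$,
$$\Phi_{n+1}=G_n\Delta_{n+1}E_{n+1}E_nH_n\varphi_{n+1}.$$
For $y\in K_{R_n}$, consider $G_n^{-1}\Phi_{n+1}(y)$. Its $V_n$-component is $\approx E_n\varphi_n(y)$ by Lemma 5.2. Its $V_{n+1}$-component is $O(r_{n+1})$, and its third component is zero. By (5.5) and (4.1), $\operatorname{dist}(\Phi_{n+1}(y),\Phi_n(y))\le r_{n+1}^{1-o(1)}$. Hence $\Phi_n$ converges uniformly on each $K_L$ to a map $\Phi$, and
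$$\operatorname{dist}(\Phi,\Phi_n)\le r_{n+1}^{1/2}\qquad\text{on }K_{R_n}.\tag{5.6}$$

*Equivariance.* For fixed $y$ and $|t|\le1$, Lemma 4.2 and (5.5) show that $\operatorname{dist}(\Phi_n(T^ty),A_n^t\Phi_n(y))\to0$. Thus $\Phi T^t=A^t\Phi$ for these $t$, and therefore for all $t$.

*Injectivity.* Suppose that $\Phi(y)=\Phi(\tilde y)$. By (5.5) and (5.6), for large $n$,
$$|E_n\varphi_n(y)-E_n\varphi_n(\tilde y)|\le r_{n+1}^{1/3}.$$
Choose $c$ with $z_n(y)\in O_c^0$. Then $z_n(\tilde y)\in O_c^1$, so $\lambda_c=\psi_c=1$ at both clocks. Let $\tau,\tilde\tau$ be the corresponding values of $\tau_c$. Comparing the clocks and the coordinates $w_c$ gives
$$|\tau-\tilde\tau|+|\omega_n(T^{-\tau}y)-\omega_n(T^{-\tilde\tau}\tilde y)|\le2R_n^2r_{n+1}^{1/3}\le R_n^{-C_0}.$$
By (4.4), $\operatorname{dist}(y,\tilde y)\le1/R_n$. Since $n$ is arbitrarily large, $y=\tilde y$. □

## 6. TILING SPACES

Both applications use the same metric. Let $\Sigma$ be a compact metric space, and give $\Sigma\times\mathbb R^D$ the maximum metric. For closed subsets $S,S'$ of this product, put $\delta_S=\min\{1,\operatorname{dist}(\cdot,S)\}$ and
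$$\operatorname{dist}(S,S')=\sup_{(x,u)}\frac{|\delta_S(x,u)-\delta_{S'}(x,u)|}{1+|u|},\qquad T^tS=\{(x,u-t):(x,u)\in S\}.$$
Since $1+|u+t|\le(1+|t|)(1+|u|)$, condition (P2) holds with $s=1$. The definition also gives the following.

(a) If every point of $S$ with $|u|\le L+1$ is within $1/L$ of $S'$, and conversely, then $\operatorname{dist}(S,S')\le1/L$.

(b) If $(x,u)\in S$, then $\delta_{S'}(x,u)\le(1+|u|)\operatorname{dist}(S,S')$.

*Proof of Theorem 1.3.* Let $\Sigma$ be the finite set of prototiles with the discrete metric, and mark an interior point in each prototile. A tiling is then a closed subset of $\Sigma\times\mathbb R^d$. The hull $Y$ of the given tiling $S_0$ is its orbit closure. It is compact and minimal, and all its elements have the same patches.

Each $S\in Y$ agrees on the ball of radius $L+1$ with some $T^uS_0$, where $|u|\le L^C$. Approximating $u$ by a point of a grid, and using (a) and (P2), gives (P1).

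To prove (P3), suppose that $1/L\le|t|\le L$ and $\operatorname{dist}(S,T^tS)<L^{-b}$. Choose $C$ so that the ball of radius $L^C$ about the origin contains every patch of radius $3L$, and take $b>C+2$. By (b), for each tile $(x,u)$ of $S$ meeting this ball there is $(x,u^*)\in S$ with $|u^*-u-t|\le L^{-2}$.

For adjacent tiles, the vectors $u_1-u_2$ and $u_1^*-u_2^*$ differ by at most $2L^{-2}$. By finite local complexity they lie in a fixed finite set, so for large $L$ they are equal. Thus $u^*-u$ is a constant vector $t^*\ne0$ on the ball. The ball contains every patch of radius $3L$, so translation by $t^*$ takes each tile of $S_0$ to a tile of $S_0$. This contradicts aperiodicity.

Theorem 1.4 now gives (1). The action $A$ is free on $\Phi(Y)$, so its generators are linearly independent there. They define a foliation on a neighborhood of $\Phi(Y)$, and Lemma 2.3 gives (2). □

## 7. HYPERBOLIC ATTRACTORS

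The leaves of an attractor do not come with an action of $\mathbb R^d$. We first place them inside the orbits of an action of $\mathbb R^D$, with $D$ large. After realizing that action smoothly, we recover the leaves by intersecting its orbits with a submanifold.

Let $\Lambda$ be a hyperbolic attractor of $f\colon N\to N$. Write $x_n=f^{-n}x$, and let $d^u$ be the distance along unstable manifolds. Choose an adapted Riemannian metric and constants $\lambda<1<\beta$ such that $f^{-1}$ contracts $d^u$ by the factor $\lambda$, and $f^{\pm1}$ are $\beta$-Lipschitz on $\Lambda$ for both $\operatorname{dist}$ and $d^u$. We use these standard facts.

- Local unstable manifolds are $C^1$ discs that vary continuously in the $C^1$ topology. In particular, there is $\varepsilon_0>0$ such that $d^u(x,y)\le C\operatorname{dist}(x,y)$ whenever $d^u(x,y)\le\varepsilon_0$.
- For nearby $p,q\in\Lambda$ there is a point $[p,q]\in W^s_{loc}(p)\cap W^u_{loc}(q)$. The distances $d^u(q,[p,q])$ and $\operatorname{dist}(f^ip,f^i[p,q])$, $i\ge0$, are at most $C\operatorname{dist}(p,q)$.

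7.1. **A proper cocycle.** The following series is modeled on Assouad's embedding [3]. Fix a smooth embedding $\iota\colon N\to\mathbb R^k$, a number $1<\mu<1/\lambda$, and a large integer $\ell$. For $y\in W^u(x)$ put
$$\gamma_j(x,y)=\sum_{n\ge0,\ n\equiv j\ (\mathrm{mod}\ \ell)}\mu^n(\iota y_n-\iota x_n),$$
$$\gamma(x,y)=\big(\iota y-\iota x,\gamma_0(x,y),\dots,\gamma_{\ell-1}(x,y)\big)\in\mathbb R^D,\qquad D=k(\ell+1).$$
Since $\mu\lambda<1$, the series converge, and their leafwise derivatives converge uniformly. Hence $\gamma(x,\cdot)$ is an injective $C^1$ immersion of $W^u(x)$. Its derivative at $y$ does not depend on $x$ and is continuous in $y\in\Lambda$. Also
$$\gamma(x,y)+\gamma(y,w)=\gamma(x,w),\qquad C^{-1}\operatorname{dist}(x,y)\le|\gamma(x,y)|\le Cd^u(x,y).\tag{7.1}$$

**LEMMA 7.1.** *If $\ell$ is large enough, the following hold.*

(1) *For $y\in W^u(x)$ we have $d^u(x,y)\le C(1+|\gamma(x,y)|)^C\operatorname{dist}(x,y)$.*

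(2) *There is $C$ such that, for large $L$, if $x,x'\in\Lambda$, $\operatorname{dist}(x,x')\le L^{-C}$ and $|\gamma(x,y)|\le2L$, then some $y'\in W^u(x')$ satisfies $\operatorname{dist}(y,y')\le1/L$ and $|\gamma(x,y)-\gamma(x',y')|\le1/L$.*

*Proof.* (1) We may assume that $d^u(x,y)>\varepsilon_0$. Let $n$ be minimal with $d^u(x_n,y_n)\le\varepsilon_0$. Then $d^u(x_n,y_n)\ge\varepsilon_0/\beta$, so $|\iota y_n-\iota x_n|\ge a$ for a constant $a>0$ independent of $\ell$. In the series that contains the $n$-th term, the other terms have total size at most
$$C\mu^n\sum_{i\ge1}\big(\mu^{-i\ell}+(\mu\lambda)^{i\ell}\big),$$
with $C$ independent of $\ell$. For large $\ell$ this is at most $a\mu^n/2$, and so $|\gamma(x,y)|\ge a\mu^n/2$. On the other hand,
$$d^u(x,y)\le\beta^nd^u(x_n,y_n)\le C\beta^{2n}\operatorname{dist}(x,y).$$
These two inequalities give (1).

(2) By (1), $d^u(x,y)\le L^{C_1}$. Put $n=\lceil C_2\log L\rceil$ and $\varepsilon=L^{C_1}\lambda^n$, where $C_2$ is so large that $\mu^n\varepsilon\le L^{-2}$. If the exponent in the statement is large enough, then $\operatorname{dist}(x_i,x_i')\le\varepsilon$ for $0\le i\le n$. Thus $\operatorname{dist}(y_n,x_n')\le2\varepsilon$, and we can set $y'=f^n[y_n,x_n']$.

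For $i\le n$ we have $\operatorname{dist}(y_i,y_i')\le C\varepsilon$. For $i\ge n$, both $d^u(x_i,y_i)$ and $d^u(x_i',y_i')$ are at most $C\lambda^{i-n}\varepsilon$. Summing over the two ranges gives $|\gamma(x,y)-\gamma(x',y')|\le C\mu^n\varepsilon\le1/L$. □

By part (1), $\gamma(x,\cdot)\colon W^u(x)\to\mathbb R^D$ is proper. Hence
$$S(x)=\{(y,\gamma(x,y)):y\in W^u(x)\}$$
is closed in $\Lambda\times\mathbb R^D$. We use the metric and the action of Section 6, with $\Sigma=\Lambda$. The cocycle identity and the fact that $(y,0)\in S(y)$ give
$$T^tS(x)=S(y)\quad\Longleftrightarrow\quad y\in W^u(x)\text{ and }t=\gamma(x,y).\tag{7.2}$$
Put $K=S(\Lambda)$ and $Y=\bigcup_tT^tK$.

**LEMMA 7.2.** *The map $S$ is continuous, and the action on $Y$ is of polynomial type.*

*Proof.* By Lemma 7.1(2) and property (a), $\operatorname{dist}(x,x')\le L^{-C}$ implies $\operatorname{dist}(S(x),S(x'))\le1/L$. So $S$ is continuous and $K$ is compact. Since $\Lambda$ has finite box dimension, this estimate and (P2) give (P1).

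Let $1/L\le|t|\le L$, and suppose that $\varepsilon=\operatorname{dist}(S(x),T^tS(x))<1$. Property (b), applied at $(x,0)$, gives $w\in W^u(x)$ with $\operatorname{dist}(x,w)\le\varepsilon$ and $|\gamma(x,w)-t|\le\varepsilon$. By (7.1) and Lemma 7.1(1),
$$1/L\le|t|\le\varepsilon+Cd^u(x,w)\le L^C\varepsilon.$$
This proves (P3) for points of $K$. It extends to $K_L$ by (P2). □

7.2. **Recovering the leaves.**

*Proof of Theorem 1.2.* Let $\Phi\colon Y\to M$ and $A$ be given by Theorem 1.4. In this proof we use the Euclidean norm on $\mathbb R^D$.

Let $\mathbb G$ be the manifold of orthogonal projections of $\mathbb R^D$ of rank $D-d$. The tangent plane of $\gamma(x,\cdot)$ at $x$ depends continuously on $x\in\Lambda$. By smooth approximation, there is a smooth map $\Pi$ from a neighborhood of $\Lambda$ to $\mathbb G$ such that $\operatorname{im}\Pi(x)$ is complementary to that plane. Put
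$$\mathcal T_\varepsilon=\{(x,v):x\in\Lambda,\ v\in\operatorname{im}\Pi(x),\ |v|\le\varepsilon\},\qquad j(x,v)=A^v\Phi(S(x)).$$
For $x\in W^u(x_*)$, (7.2) gives
$$j(x,v)=A^{\gamma(x_*,x)+v}j(x_*,0).\tag{7.3}$$
The map $(x,v)\mapsto\gamma(x_*,x)+v$ is $C^1$ over $W^u(x_*)$, with invertible derivative where $v=0$. By the inverse function theorem and compactness, it is a diffeomorphism on a neighborhood of $(x_*,0)$ whose size does not depend on $x_*$.

If $j(x,v)=j(x',v')$, then $x'\in W^u(x)$ and $\gamma(x,x')+v'=v$, by (7.2) and the injectivity of $\Phi$. Lemma 7.1(1) and (7.1) give $d^u(x,x')\le C\varepsilon$. So for small $\varepsilon$, which we now fix, $j$ embeds $\mathcal T_\varepsilon$ in $M$.

Define a continuous map on $j(\mathcal T_\varepsilon)$ by $g_0(j(x,v))=(v,\Pi(x))$. By (7.3), the maps $t\mapsto g_0(A^tp)$, for $p\in j(\mathcal T_{\varepsilon/2})$, are defined and $C^1$ on a common ball about $0$, with equicontinuous derivatives. Consider
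$$g(p)=\int\vartheta(t)\,g_1(A^tp)\,dt.$$
Here we first choose a mollifier $\vartheta$ with small support, and then a smooth vector-valued map $g_1$ on $M$ that is uniformly close to $g_0$ on $j(\mathcal T_\varepsilon)$. In this way $g$ and its first derivatives along orbits can be made arbitrarily close to those of $g_0$ on $j(\mathcal T_{\varepsilon/2})$.

Compose the second component of $g$ with a smooth neighborhood retraction onto $\mathbb G$. We obtain a smooth map $(\tilde v,\widetilde\Pi)$ from an open neighborhood of $j(\mathcal T_{\varepsilon/2})$ to $\mathbb R^D\times\mathbb G$, with the same approximation property. Then $\eta=\widetilde\Pi\tilde v$ is a smooth section of the bundle $\operatorname{im}\widetilde\Pi$, which has rank $D-d$.

For each $x\in\Lambda$, the map
$$v\mapsto\Pi(x)\,\eta(j(x,v))$$
is $C^1$ close to the identity on the $\varepsilon/2$-ball of $\operatorname{im}\Pi(x)$, uniformly in $x$. It therefore has a unique zero $v(x)$, which depends continuously on $x$. Put $\Psi(x)=j(x,v(x))$. This is an embedding of $\Lambda$. Since $\Pi(x)$ is injective on $\operatorname{im}\widetilde\Pi(\Psi(x))$, we have $\eta(\Psi(x))=0$. Moreover, the derivative of $\eta$ along the orbit has rank $D-d$ at $\Psi(x)$.

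Let $W$ be the set of zeros of $\eta$ at which this rank condition holds and the generators of $A$ are linearly independent. It contains $\Psi(\Lambda)$, because $A$ is free on $\Phi(Y)$. The set $W$ is a $C^\infty$ submanifold of codimension $D-d$, transverse to the orbits. Its intersections with the orbits form a $C^\infty$ foliation of dimension $d$.

It remains to identify the leaves. Fix $x_*\in\Lambda$. The set $W_*=\{t:A^tj(x_*,0)\in W\}$ is a $d$-dimensional submanifold of $\mathbb R^D$, and its components parametrize the leaves in this orbit. By (7.3), the restriction of $\Psi$ to $W^u(x_*)$ corresponds to
$$x\mapsto\gamma(x_*,x)+v(x)\in W_*.$$
This map is continuous and injective, so its image is open in $W_*$ by invariance of domain. It is proper as a map to $\mathbb R^D$, so its image is closed. Thus $\Psi$ maps $W^u(x_*)$ onto a leaf.

Lemma 2.3 now provides the closed manifold. If all unstable manifolds are dense in $\Lambda$, as they are in a Williams solenoid, the image of $\Lambda$ is a minimal set. □

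## 8. CONCLUDING REMARKS

The dimension of our manifolds depends on the exponents in Definition 2.1, and we have not tried to reduce it.

**QUESTION 8.1.** *Is every Williams solenoid of dimension $d$ a minimal set of a smooth foliation whose codimension is bounded in terms of $d$ alone?*

Theorem 1.3(1) needs some restriction on the tiling. A smooth action of $\mathbb R^d$ on a closed manifold has, at any fixed resolution, at most $\exp(CL)$ distinguishable orbit pieces of radius $L$. For $d\ge2$ this excludes tilings of positive entropy. There is a wide range between this obstruction and our hypothesis.

**QUESTION 8.2.** *Does Theorem 1.3 hold for every aperiodic repetitive tiling of finite local complexity with $\exp(o(L))$ patches of radius $L$?*
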